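\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{The sharp energy bound for hinges and chains in $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the hinge energy of $n$ points in the plane is $O(n^4\log^2 n)$, which is best possible. Consequently, the points define $\gg n^2\log^{-2}n$ distinct hinges. Both estimates improve on those of Rudnev by a factor of $\log n$. They follow from a spectral form of the Guth--Katz theorem: the intersection graph of the $n^2$ Elekes--Sharir lines has spectral radius $O(n\log n)$. This also gives the optimal energy bound for distance chains of every length.
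\end{abstract}

\section{Introduction}

Let $\cP\subset\R^2$ be a set of $n\geq2$ points. The \emph{hinge} of a triple $(p,q,r)\in\cP^3$ is the ordered pair of distances $(\|p-q\|,\|q-r\|)$. Write $H(\cP)$ for the set of hinges, $r_H(h)$ for the number of triples with hinge $h$, and
\[
\E_H(\cP):=\sum_{h\in H(\cP)}r_H^2(h)
\]
for the \emph{hinge energy}. How small can $H(\cP)$ be, and how large can $\E_H(\cP)$ be? The square grid has $O(n/\sqrt{\log n})$ distances \cite{Erd}, hence $O(n^2/\log n)$ hinges, while its hinge energy is at least a constant times $n^4\log^2n$.

The hinge problem was posed by Iosevich and Passant \cite{IP}, following the theorem of Guth and Katz \cite{GK} that $n$ points define at least $cn/\log n$ distances. Rudnev \cite{Ru1} proved that $\E_H(\cP)=O(n^4\log^3n)$, and so $|H(\cP)|\geq cn^2\log^{-3}n$. He pointed out that his energy estimate might be one logarithm away from the truth.

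More generally, a \emph{$k$-chain} is a tuple $(p_0,\dots,p_k)\in\cP^{k+1}$, and its type is the vector $(\|p_{i-1}-p_i\|)_{i=1}^k$. Let $\Delta_k(\cP)$ be the set of types, and $\E_k(\cP)$ the number of ordered pairs of $k$-chains of the same type. Thus $\Delta_2=H$ and $\E_2=\E_H$. For fixed $k\geq3$, Passant \cite{Pa} showed that $|\Delta_k(\cP)|\geq c_kn^k\log^{-13(k-1)/2}n$. The recent weak pinned distance theorem \cite{OAI} gives the right power of $n$, up to $n^{\epsilon}$, for every connected graph in place of a chain (see \cite{BCL}), but no logarithmic rate. To our knowledge, the estimates of \cite{Ru1,Pa} are the best in the literature for hinges and chains.

\medskip
Below, $X\ll Y$, $Y\gg X$ and $X=O(Y)$ mean that $X\leq CY$ for a constant $C$, which is absolute unless a subscript indicates otherwise. All sets of points and lines are finite. Our main result determines the order of the maximum hinge energy.

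\begin{theorem}\label{hinge}
Every set $\cP\subset\R^2$ of $n\geq2$ points satisfies
\[
\E_H(\cP)\ll n^4\log^2n,\qquad |H(\cP)|\gg n^2\log^{-2}n.
\]
For each $n$ there is a set with $\E_H(\cP)\gg n^4\log^2n$.
\end{theorem}

This is the case $k=2$ of the next statement, whose constants do not depend on $k$.

\begin{theorem}\label{chain}
There are absolute constants $C,c>0$ such that, for all $n\geq2$ and $k\geq1$,
\[
n^2(cn\log n)^k\;\leq\;\max_{|\cP|=n}\E_k(\cP)\;\leq\; n^2(Cn\log n)^k.
\]
Every set of $n$ points in the plane satisfies $|\Delta_k(\cP)|\geq\big(n/(C\log n)\big)^k$.
\end{theorem}

We do not prove the bound $|H(\cP)|\gg n^2/\log n$ suggested by the grid. By Theorem~\ref{hinge}, no estimate of $\E_H$ can give it. Moreover, $|H|\leq|\Delta_1|^2$. So that bound would imply Erd\H os's conjecture $|\Delta_1|\gg n/\sqrt{\log n}$, and any gain in the order of our lower bound for $|H|$ would improve the Guth--Katz distance bound as well.

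\medskip
As in \cite{Ru1,Pa}, we pass to the lines of Elekes and Sharir \cite{ES} and Guth and Katz \cite{GK}. For $p=(p_1,p_2)$ and $p'=(p_1',p_2')$ in $\cP$, set
\begin{equation}\label{lines}
l_{pp'}:=\Big\{\Big(\tfrac{p_1+p_1'}2,\tfrac{p_2+p_2'}2,0\Big)+t\Big(\tfrac{p_2'-p_2}2,\tfrac{p_1-p_1'}2,1\Big):\ t\in\R\Big\}.
\end{equation}
These $n^2$ lines are distinct. A direct calculation shows that $l_{pp'}$ and $l_{qq'}$ are coplanar if and only if $\|p-q\|=\|p'-q'\|$, and are parallel or equal if and only if $p-q=p'-q'$. In particular, distinct lines with the same first index are skew, so a point or a plane is incident to at most $n$ of the lines. A regulus, that is, a doubly ruled quadric surface, contains $O(n)$ of them \cite[Proposition 2.8]{GK}.

For $s\geq2$, call a set $L$ of lines in $\R^3$ \emph{$s$-admissible} if $|L|\leq s^2$ and at most $s$ of its lines pass through any point, lie in any plane, or lie in any regulus. Subsets of an $s$-admissible set are $s$-admissible, and the lines \eqref{lines} form an $s$-admissible set with $n\leq s\ll n$.

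The \emph{intersection graph} of $L$ has vertex set $L$, two distinct lines being adjacent if they meet. For $s$-admissible $L$, the results of \cite{GK} show that it has $O(s^3\log s)$ edges. We strengthen this to a bound on the spectral radius, with no further logarithm.

\begin{theorem}\label{spec}
The adjacency matrix of the intersection graph of an $s$-admissible set of lines has operator norm $O(s\log s)$.
\end{theorem}

Theorem~\ref{spec} rests on an estimate for two families of unequal size, which need not be disjoint. Let $J(L_1,L_2)$ be the number of pairs $(l_1,l_2)\in L_1\times L_2$ of distinct lines that meet.

\begin{theorem}\label{unbal}
Let $L_1,L_2$ be $s$-admissible, with $|L_1|=m_1\leq m_2=|L_2|$. Then
\[
J(L_1,L_2)\ll s\sqrt{m_1m_2}\,\Big(1+\Big(\frac{m_1}{s^2}\Big)^{1/4}\log s\Big).
\]
\end{theorem}

Neither term can be dropped. The second is needed for the lines \eqref{lines} of a square grid. The first is needed when $\cP$ is a regular polygon together with its centre $q$, and $L_1=\{l_{qq}\}$.

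The only incidence results we use are those of Guth and Katz \cite[Theorems 2.10 and 4.5]{GK}. Let $P_k(L)$ be the set of points lying on at least $k$ lines of $L$.

\begin{theorem}[Guth--Katz]\label{GK}
Let $L$ be a set of $m$ lines in $\R^3$.
\begin{enumerate}
\item[(a)] If $m\leq N^2$ and at most $N$ of the lines lie in any plane or regulus, then $|P_2(L)|\ll N^3$.\footnote{In \cite{GK} there are exactly $N^2$ lines. A smaller set can be completed by generic lines.}
\item[(b)] If at most $B$ of the lines lie in any plane, then for all $k\geq3$
\[
|P_k(L)|\ll\frac{m^{3/2}}{k^2}+\frac{mB}{k^3}+\frac mk.
\]
\end{enumerate}
\end{theorem}

The argument of \cite{Ru1} sorts the intersection points by their multiplicity in the whole family of lines. We sort them instead by their multiplicity in the \emph{smaller} family $L_1$. Points of bounded multiplicity in $L_1$ can then be handled all at once, however many lines of $L_2$ they carry. A logarithm arises only from the remaining points, and it comes multiplied by $(m_1/s^2)^{1/4}$. This factor is summable over dyadic values of $m_1$.

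\section{Proof of Theorem \ref{unbal}}

A \emph{crossing} of $L_2$ by $L_1$ is a pair $(x,l)$, where $l\in L_2$ and $x$ is a point at which $l$ meets some line of $L_1\setminus\{l\}$. Let $\operatorname{cr}(L_1,L_2)$ be the number of crossings. It is subadditive in $L_1$ and additive over partitions of $L_2$.

The first lemma is a variant of the bipartite Guth--Katz bound of Rudnev \cite{Ru2} and de Zeeuw \cite[Lemma 3.1]{dZ}. The difference is that each intersection point is counted with its multiplicity in $L_2$.

\begin{lemma}\label{cross}
Let $L_1,L_2$ be sets of $m_1$ and $m_2$ lines in $\R^3$, with $1\leq m_1\leq m_2$. If at most $s$ lines of $L_2$ lie in any plane or regulus, then
\[
\operatorname{cr}(L_1,L_2)\ll m_2\sqrt{m_1}+sm_1.
\]
\end{lemma}

\begin{proof}
Put $r=\lceil\sqrt{m_1}\,\rceil$. Call a set of exactly $r$ lines a \emph{packet} if it lies in a plane or regulus, and for each packet $B$ fix such a surface $S_B$. A line not contained in $S_B$ meets it in at most two points.

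Remove packets from $L_i$, one at a time, for as long as possible. This partitions $L_i$ into at most $m_i/r$ packets and a remainder $R_i$, which has fewer than $r$ lines in every plane or regulus. There are three contributions to estimate.

\medskip
{\sf (i) Packets of $L_1$ against $L_2$.} Let $B$ be a packet of $L_1$. A line of $L_2$ not contained in $S_B$ has at most two crossings by $B$. At most $s$ lines of $L_2$ are contained in $S_B$, and each has at most $r$ crossings by $B$. Thus $\operatorname{cr}(B,L_2)\leq2m_2+sr$. Summing over the packets gives at most $2m_2r+sm_1$.

\medskip
{\sf (ii) $R_1$ against packets of $L_2$.} Let $B$ be a packet of $L_2$, and let $X$ be the set of points where a line of $B$ meets a different line of $R_1$. The lines of $R_1$ not contained in $S_B$ account for at most $2m_1$ of these points. Fewer than $r$ lines of $R_1$ are contained in $S_B$, and they account for at most $r^2$ points. Hence $|X|\leq3r^2$.

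Let $b(x)$ be the number of lines of $B$ through $x$. Since $b\leq1+\binom b2$ and two distinct lines meet at most once,
\[
\operatorname{cr}(R_1,B)\leq\sum_{x\in X}b(x)\leq|X|+\binom r2\leq4r^2.
\]
Summing over the packets gives at most $4m_2r$.

\medskip
{\sf (iii) $R_1$ against $R_2$.} Split $R_2$ into at most $m_2/r^2+1$ groups of at most $r^2$ lines each. For a group $G$, the set $M=R_1\cup G$ has at most $2r^2$ lines, fewer than $2r$ of them in any plane or regulus. Every crossing of $G$ by $R_1$ is an incidence between a point of $P_2(M)$ and a line of $M$. By both parts of Theorem~\ref{GK}, with the parameters $N$ and $B$ there equal to $2r$,
\[
\operatorname{cr}(R_1,G)\leq2|P_2(M)|+\sum_{3\leq k\leq2r^2}|P_k(M)|
\ll r^3+\sum_{3\leq k\leq2r^2}\Big(\frac{r^3}{k^2}+\frac{r^2}k\Big)\ll r^3.
\]
Summing over the groups gives $O(m_2r+r^3)$.

\medskip
As $r\leq2\sqrt{m_1}$ and $m_1\leq m_2$, the three contributions add up to $O(m_2\sqrt{m_1}+sm_1)$.
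\end{proof}

We also need a convenient form of the Guth--Katz incidence bound. Write $I(X,L)$ for the number of incidences between a point set $X$ and a line set $L$.

\begin{lemma}\label{inc}
Let $L$ be an $s$-admissible set of $m$ lines. Then
\begin{equation}\label{rich}
|P_k(L)|\ll\frac{sm}{k^2}\qquad(k\geq3),
\end{equation}
and every point set $X$ satisfies $I(X,L)\ll|X|+\sqrt{sm|X|}$.
\end{lemma}

\begin{proof}
The set $P_k(L)$ is empty for $k>s$. For $3\leq k\leq s$, each term in Theorem~\ref{GK}(b), with $B=s$, is at most $sm/k^2$, because $\sqrt m\leq s$. This proves \eqref{rich}. For any integer $\tau\geq2$ it follows that
\[
I(X,L)\leq\tau|X|+\sum_{k>\tau}|P_k(L)|\ll\tau|X|+\frac{sm}\tau.
\]
For nonempty $X$, choose $\tau=2+\lfloor\sqrt{sm/|X|}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbal}]
We may assume $m_1\geq1$. Let $\mu(x)$ be the number of lines of $L_1$ through $x$, so that $\mu(x)\leq s$. We sort the pairs $(l_1,l_2)$ counted by $J(L_1,L_2)$ according to the value of $\mu$ at their common point $x$.

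First take the pairs with $\mu(x)\leq3$. Each gives a crossing $(x,l_2)$, and each crossing comes from at most three such pairs. By Lemma~\ref{cross}, their number is
\begin{equation}\label{low}
\ll m_2\sqrt{m_1}+sm_1\ll s\sqrt{m_1m_2},
\end{equation}
where we used $\sqrt{m_2}\leq s$ and $m_1\leq m_2$.

Next, for dyadic $k=4,8,\ldots$ with $k\leq s$, let $X_k=\{x:\ k\leq\mu(x)<2k\}$. By Lemma~\ref{inc} applied to $L_2$, the number of pairs meeting at a point of $X_k$ is at most
\begin{equation}\label{high}
2k\,I(X_k,L_2)\ll k|X_k|+\sqrt{sm_2}\,\sqrt{k^2|X_k|}.
\end{equation}
Estimate \eqref{rich} for $L_1$ gives $k|X_k|\ll sm_1/k$. So the first terms in \eqref{high} sum to $O(sm_1)$.

For the second terms, apply Theorem~\ref{GK}(b) to $L_1$:
\[
\sqrt{k^2|X_k|}\ll m_1^{3/4}+\sqrt{sm_1/k}+\sqrt{km_1}.
\]
Over dyadic $k\leq s$, the last two expressions form geometric series, each with sum $O(\sqrt{sm_1})$. The first is repeated $O(\log s)$ times. Together with \eqref{low}, this gives
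\[
J(L_1,L_2)\ll s\sqrt{m_1m_2}+\sqrt{sm_2}\;m_1^{3/4}\log s,
\]
which is the stated bound.
\end{proof}

\section{Proof of Theorems \ref{hinge}, \ref{chain} and \ref{spec}}

\begin{proof}[Proof of Theorem \ref{spec}]
Let $L$ be $s$-admissible, and let $A_\times$ be the adjacency matrix of its intersection graph. The matrix is symmetric with nonnegative entries, so it suffices to prove that
\[
\langle A_\times f,f\rangle\ll s\log s\,\|f\|_2^2\qquad\text{for all } f:L\to[0,\infty).
\]
Number the lines $l_1,l_2,\ldots$ so that $f(l_1)\geq f(l_2)\geq\cdots$. For integers $i\geq0$ with $2^i\leq|L|$, put
\[
M_i=\{l_t\in L:\ 2^i\leq t<2^{i+1}\},\qquad a_i=2^{i/2}f(l_{2^i}),\qquad\theta_i=(2^i/s^2)^{1/8}.
\]
The sets $M_i$ partition $L$, they satisfy $|M_i|\leq2^i$, and $f\leq2^{-i/2}a_i$ on $M_i$. Since $|L|\leq s^2$, there are $O(\log s)$ indices $i$, and $\sum_i\theta_i^2\ll1$. By monotonicity,
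\[
a_i^2\leq2\sum_{2^{i-1}<t\leq2^i}f(l_t)^2,\qquad\text{hence}\qquad\sum_ia_i^2\leq2\|f\|_2^2.
\]

Note that $\big(\min(|M_i|,|M_j|)/s^2\big)^{1/4}\leq\theta_i\theta_j$ and that $J$ is symmetric. Theorem~\ref{unbal} therefore gives
\[
J(M_i,M_j)\ll s\,2^{(i+j)/2}\,(1+\theta_i\theta_j\log s)
\]
for all $i,j$. Consequently,
\begin{align*}
\langle A_\times f,f\rangle&\leq\sum_{i,j}2^{-(i+j)/2}a_ia_j\,J(M_i,M_j)\\
&\ll s\Big(\sum_ia_i\Big)^2+s\log s\,\Big(\sum_i\theta_ia_i\Big)^2\ \ll\ s\log s\sum_ia_i^2.
\end{align*}
The last step is the Cauchy--Schwarz inequality, applied to each of the two sums.
\end{proof}

\begin{proof}[Proof of Theorems \ref{hinge} and \ref{chain}]
It is enough to prove Theorem~\ref{chain}. Let $A$ be the symmetric matrix indexed by $\cP^2$ whose entry at $\big((p,p'),(q,q')\big)$ is $1$ if $\|p-q\|=\|p'-q'\|$, and $0$ otherwise. Two chains $(p_i)$ and $(p_i')$ have the same type precisely when the entry of $A$ at each two consecutive pairs $(p_{i-1},p_{i-1}')$, $(p_i,p_i')$ equals $1$. Thus, with $\one$ the all-ones vector of length $n^2$,
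\begin{equation}\label{walk}
\E_k(\cP)=\langle A^k\one,\one\rangle.
\end{equation}

Identify $(p,p')$ with the line $l_{pp'}$. Then $A=A_\times+A_\parallel$, where $A_\times$ records distinct lines that meet, and $A_\parallel$ records lines that are parallel or equal. Theorem~\ref{spec} gives $\|A_\times\|\ll n\log n$. The matrix $A_\parallel$ is symmetric and its row sums are at most $n$, since $p,p',q$ determine $q'=q+p'-p$. Hence $\|A_\parallel\|\leq n$, and $\|A\|\leq Cn\log n$ for an absolute constant $C$.

By \eqref{walk}, $\E_k(\cP)\leq n^2(Cn\log n)^k$. The Cauchy--Schwarz inequality then yields
\[
|\Delta_k(\cP)|\geq\frac{n^{2k+2}}{\E_k(\cP)}\geq\Big(\frac n{C\log n}\Big)^k.
\]

It remains to bound the maximum energy from below. Let $N=\lfloor\sqrt n\rfloor$, and let $\cP$ be any set of $n$ points containing $\{1,\dots,N\}^2$. Every vector $a\in\mathbb Z^2$ with $\|a\|\leq N/2$ is a difference of two points of $\cP$ in at least $N^2/4$ ways. Let $r_2(j)$ be the number of representations of $j$ as a sum of two squares. Ramanujan's formula \cite{Ra} states that $\sum_{j\leq x}r_2(j)^2\sim4x\log x$. So for large $n$,
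\[
\E_1(\cP)\geq\frac{N^4}{16}\sum_{j\leq N^2/4}r_2(j)^2\geq cn^3\log n.
\]
After decreasing $c$, the bound $\E_1(\cP)\geq cn^3\log n$ holds for all $n\geq2$.

The Blakley--Roy inequality \cite{BR} states that $\langle A^ku,u\rangle\geq\langle Au,u\rangle^k$ for a symmetric matrix $A$ and a unit vector $u$, both with nonnegative entries. For $k=2$ it is just the Cauchy--Schwarz inequality. Taking $u=\one/n$ in \eqref{walk} gives
\[
\E_k(\cP)\geq n^2\big(\E_1(\cP)/n^2\big)^k\geq n^2(cn\log n)^k.\qedhere
\]
\end{proof}

\section{Two further consequences}

For $q,q'\in\cP$, let $\nu(q,q')$ be the number of pairs $(p,p')\in\cP^2$ with $\|p-q\|=\|p'-q'\|$. The first moment of $\nu$ is the distance energy $\E_1$, and the second is $\E_H$. The estimates above determine all its moments, and show that the hinge is the critical case.

\begin{corollary}\label{moments}
For fixed real $\alpha\geq1$, the maximum of $\sum_{q,q'}\nu(q,q')^\alpha$ over sets of $n$ points has order $n^{2+\alpha}\log^\alpha n$ if $\alpha\leq2$, and order $n^{2\alpha}$ if $\alpha>2$.
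\end{corollary}

\begin{proof}
For $1\leq\alpha\leq2$, both bounds follow by H\"older's inequality from Theorem~\ref{chain}: use $k=2$ for the upper bound and $k=1$ for the lower one.

Let $\alpha>2$. If $n-1$ points lie on a circle centred at the remaining point $q$, then $\nu(q,q)\geq(n-1)^2$. This gives the lower bound.

For the upper bound, list the values of $\nu$ as $\nu_1\geq\nu_2\geq\cdots\geq\nu_{n^2}$. Let $L$ be the set of lines \eqref{lines}, and let $L_1\subset L$ correspond to the first $m$ values. Then $m\nu_m\leq J(L_1,L)+nm$, so Theorem~\ref{unbal} gives
\[
\nu_m\ll n^2m^{-1/2}+n^{3/2}m^{-1/4}\log n.
\]
For $2<\alpha\leq3$, summation yields $\sum_m\nu_m^\alpha\ll_\alpha n^{2\alpha}+n^{2+\alpha}\log^\alpha n\ll_\alpha n^{2\alpha}$. Larger $\alpha$ reduce to $\alpha=3$, because $\nu\leq n^2$.
\end{proof}

For a graph $G$, let $\Delta_G(\cP)$ be the set of vectors of edge lengths arising from maps of the vertices of $G$ into $\cP$. The next corollary improves \cite[Corollary 2.2]{Pa}. For the four-cycle it gives $n^3\log^{-2}n$, the bound anticipated in that paper.

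\begin{corollary}
Let $G$ have $v\geq3$ vertices. If $G$ has a Hamiltonian path, then $|\Delta_G(\cP)|\gg_v n^{v-1}\log^{-(v-1)}n$. If $G$ has a Hamiltonian cycle, then $|\Delta_G(\cP)|\gg_v n^{v-1}\log^{-(v-2)}n$.
\end{corollary}

\begin{proof}
Deleting edges cannot increase $|\Delta_G(\cP)|$. So the first claim follows from Theorem~\ref{chain}, and for the second we may take $G$ to be a cycle.

Put $k=v-2$. At least half of all $k$-chains have distinct endpoints. By Cauchy--Schwarz and Theorem~\ref{chain}, these chains have at least $\frac14\big(n/(C\log n)\big)^k$ types. Fix one such chain of each type, and close it to a cycle by an arbitrary point $x\in\cP$. The distances from $x$ to the two endpoints determine $x$ up to two choices. Hence each type extends to at least $n/2$ elements of $\Delta_G(\cP)$, and different types give different elements.
\end{proof}

\begin{thebibliography}{99}

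\bibitem{BCL} L. Barnwal, Y. Chen, E. Lee, E. Palsson, B. Pulver, S. Senger, \emph{Erd\H os distance results for $k$-degenerate graphs with $m$ edges}, arXiv:2611.32669.

\bibitem{BR} G. R. Blakley, P. Roy, \emph{A H\"older type inequality for symmetric matrices with nonnegative entries}, Proc. Amer. Math. Soc. 16 (1965), 1244--1245.

\bibitem{ES} G. Elekes, M. Sharir, \emph{Incidences in three dimensions and distinct distances in the plane}, Combin. Probab. Comput. 20 (2011), 571--608.

\bibitem{Erd} P. Erd\H os, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly 53 (1946), 248--250.

\bibitem{GK} L. Guth, N. H. Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. 181 (2015), 155--190.

\bibitem{IP} A. Iosevich, J. Passant, \emph{Finite point configurations in the plane, rigidity and Erd\H os problems}, arXiv:1805.08065.

\bibitem{OAI} OpenAI, \emph{The weak pinned planar distance theorem}, preprint, September 2026, \texttt{github.com/openai/math}.

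\bibitem{Pa} J. Passant, \emph{On Erd\H os chains in the plane}, arXiv:2010.14210.

\bibitem{Ra} S. Ramanujan, \emph{Some formulae in the analytic theory of numbers}, Messenger of Math. 45 (1916), 81--84.

\bibitem{Ru1} M. Rudnev, \emph{On the number of hinges defined by a point set in $\R^2$}, arXiv:1902.05791.

\bibitem{Ru2} M. Rudnev, \emph{On the number of incidences between points and planes in three dimensions}, Combinatorica 38 (2018), 219--254.

\bibitem{dZ} F. de Zeeuw, \emph{A short proof of Rudnev's point-plane incidence bound}, arXiv:1612.02719.

\end{thebibliography}

\end{document}
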